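\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}

\begin{document}
\title{Topological recursion relations from Chiodo's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Clader, Janda, Wang and Zakharov
that, for $g\geq 1$, each $\psi$-monomial of degree $g$ on $\oM_{g,n}$ is a
combination of boundary classes free of $\kappa$-classes. Apart from the
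string and dilaton equations, the only input is Chiodo's
Grothendieck--Riemann--Roch formula, which we reduce modulo a large prime.
\end{abstract}

\maketitle

\section{Introduction}

The tautological ring $R^*(\oM_{g,n})$ is the subring of the rational Chow
ring spanned by the strata of $\oM_{g,n}$ decorated with $\psi$- and
$\kappa$-classes. A {\it topological recursion relation}, or TRR, for a
monomial in the $\psi$-classes writes that monomial as a linear combination
of boundary strata decorated with $\psi$-classes alone. The absence of
$\kappa$-classes is what turns such a relation into a recursion for the
descendent Gromov--Witten invariants of an arbitrary target. Examples in low
genus can be found in \cite{Ge98, KL06}.

We give a new proof of the main theorem of \cite{CJWZ}.

\begin{theorem}[Clader--Janda--Wang--Zakharov]
\label{thm:main}
Let $g\geq 1$ and $n\geq 1$. Each monomial
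$\psi_1^{d_1}\cdots\psi_n^{d_n}$ of degree $g$ satisfies a topological
recursion relation in the Chow ring of $\oM_{g,n}$.
\end{theorem}

Monomials of higher degree follow on multiplying by $\psi$-classes. The
hypothesis $g\geq 1$ is implicit in \cite{CJWZ}, since the class $1$ is not
supported on the boundary; in genus zero the TRRs begin in degree one and
are classical.

By results of Looijenga, Ionel, Graber--Vakil and Faber--Pandharipande
\cite{L95, I02, GV05, FP05}, these monomials are tautological boundary
classes. The point of Theorem~\ref{thm:main} is that no $\kappa$-classes are
needed, and we know of two earlier proofs. The proof in \cite{CJWZ} starts
from Pixton's double ramification relations \cite{CJ18}. It uses two
polynomiality theorems for Pixton's class, one in the modulus
\cite[Appendix]{JPPZ17} and one in the ramification data \cite{Pi23, Sp24}.
It then finds a cancellation in an alternating sum of $2^{n-1}$ relations,
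and concludes by induction on $n$ and on the exponents. The other proof, as
observed in \cite{CJWZ}, is contained in the work of
Kramer--Labib--Lewa\'nski--Shadrin \cite[Lemma~5.2]{KLLS18}, who set
$r=\frac12$ in the $r$-spin relations of \cite{PPZ19}. Its last step is a
short triangularity argument. However, it rests on the construction of
Witten's $r$-spin class, the Givental--Teleman classification \cite{Te12},
the polynomiality of the relations in $r$, and Janda's results lifting them
from cohomology to Chow.

The proof below assumes none of these results. It starts from Chiodo's
Grothendieck--Riemann--Roch formula \cite{Ch08} and has three steps.
\begin{enumerate}
\item Reducing Chiodo's formula modulo a prime $p$ gives a relation in
degree $g+1$. The polynomiality that we need is elementary modulo $p$.
\item One pushforward of this relation gives a differential equation for the
generating polynomial $F$ of all the degree-$g$ monomials, taken modulo
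$\kappa$-free boundary classes.
\item The polynomial $F$ is even in each variable, and the equation has no
nonzero solution of this kind.
\end{enumerate}
All monomials are treated at once, with no induction on $n$ or on the
exponents.

\begin{note}
Several ideas are borrowed. The rank-$g$ bundle behind step (1), and the
comparison of its Chern classes with Pixton's formula, come from
\cite{CJ18, JPPZ17}. Lemma~\ref{lem:poly} is a mod-$p$ form of the
polynomiality theorems cited above, and congruences also appear in Spelier's
proof \cite{Sp24}. In step (2), the device of adding markings whose weights
occur linearly, multiplying by their $\psi$-classes, and forgetting one
further marking is that of \cite{CJWZ}; Janda--Wang \cite{JW26} give a
generating series for the resulting relations. Our contributions are the
valuation argument in Lemma~\ref{lem:poly}, the closed form in
Proposition~\ref{prop:equation}, and the parity argument of step (3), which
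takes the place of the triangular systems in \cite{CJWZ, KLLS18}.
\end{note}

\subsection{Plan of the paper}

Section~\ref{sec:prelim} fixes notation, states Chiodo's formula and carries
out step (1). Section~\ref{sec:results} carries out steps (2) and (3).

\section{The tautological ring and Chiodo's formula}
\label{sec:prelim}

\subsection{Basic classes}

Let $\Ga$ be a stable graph of genus $g$ with $N$ legs, vertex set $V$ and
edge set $E$. We write $g(v)$ and $n(v)$ for the genus and valence of a
vertex, put $h^1(\Ga)=\#E-\#V+1$, and denote the gluing map by
\[\xi_\Ga:\prod_{v\in V}\oM_{g(v),n(v)}\to\oM_{g,N}.\]
A {\it basic class} is a class $[\Ga,\ga]=\xi_{\Ga*}\ga$, where $\ga$ is a
monomial in the $\psi$-classes and the classes $\kappa_1,\kappa_2,\dots$ of
the factors. Its degree is $\#E+\deg\ga$. The finitely many basic classes of
degree $d$ span $R^d(\oM_{g,N})$; see \cite{GP03}. We call $[\Ga,\ga]$ a
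{\it $\kappa$-free boundary class} if $\Ga$ has an edge and $\ga$ involves
only $\psi$-classes. Thus a monomial satisfies a TRR exactly when it lies in
the span of the $\kappa$-free boundary classes.

If $\pi:\oM_{h,k+1}\to\oM_{h,k}$ is the forgetful map and
$\psi^d=\psi_1^{d_1}\cdots\psi_k^{d_k}$, the string and dilaton equations
read
\[
\pi_*(\psi^d)=\sum_{i:\,d_i>0}\psi^d/\psi_i,\qquad
\pi_*(\psi^d\,\psi_{k+1})=(2h-2+k)\,\psi^d .
\]

\subsection{Chiodo's formula}

Let $p$ be a prime, and let $a_1,\dots,a_N$ be integers whose sum is
divisible by $p$. Orient each edge $e=(h,h')$ of $\Ga$, from the half-edge
$h$ to the half-edge $h'$. A {\it weighting} is a map
$w:E\to\{0,\dots,p-1\}$ such that, at every vertex $v$,
\begin{equation}
\label{eq:vertex}
\sum_{\text{legs }i\text{ at }v}a_i+\sum_{e\text{ leaving }v}w_e
-\sum_{e\text{ entering }v}w_e\equiv 0\pmod p .
\end{equation}
For a polynomial $Q$ in the variables $w_e$, put
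\[\langle Q\rangle_\Ga=p^{-h^1(\Ga)}\sum_{\text{weightings }w}Q(w).\]
This depends only on the residues of the $a_i$, so it is a function of
$a_2,\dots,a_N$.

Suppose now that $0\leq a_i<p$ for all $i$. Consider the moduli space of
twisted stable curves $(C,x_1,\dots,x_N)$ of genus $g$ with a line bundle
$L$ and an isomorphism $L^{\otimes p}\cong\mathcal O_C(-\sum a_ix_i)$. Let
$\epsilon$ be its map to $\oM_{g,N}$, let $f$ be the projection from its
universal curve, and let $\mathcal L$ be the universal line bundle. In terms
of the Bernoulli polynomials, set
\[
\beta_k(w)=\frac{(-1)^{k-1}}{k(k+1)}\,p^{2k}B_{k+1}\Big(\frac wp\Big),
\qquad k\geq 1.
\]
We use Chiodo's formula in the form of \cite[Corollary~4]{JPPZ17}, with the
degree-$d$ part multiplied by $p^{2d-2g+1}$.

\begin{theorem}[Chiodo \cite{Ch08}]
\label{thm:chiodo}
In the Chow ring of $\oM_{g,N}$, the class
$\sum_d p^{2d-2g+1}\epsilon_*c_d(-Rf_*\mathcal L)$ is equal to
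\begin{multline*}
\sum_\Ga\frac{1}{\#\Aut\Ga}\,\xi_{\Ga*}\Bigg[
\prod_{v\in V}e^{-\sum_k\beta_k(0)\kappa_k(v)}
\prod_{i=1}^N e^{\sum_k\beta_k(a_i)\psi_i^k}\\
\cdot\bigg\langle\prod_{e=(h,h')}
\frac{1-e^{\sum_k\beta_k(w_e)(\psi_h^k-(-\psi_{h'})^k)}}{\psi_h+\psi_{h'}}
\bigg\rangle_{\!\Ga}\,\Bigg].
\end{multline*}
\end{theorem}

\subsection{Polynomiality modulo \texorpdfstring{$p$}{p}}

A rational number is {\it $p$-integral} if its denominator is prime to $p$.

\begin{lemma}
\label{lem:poly}
Let $Q$ have $p$-integral coefficients and degree at most $D$, where
$D<p-1$. Then $\langle Q\rangle_\Ga$ is $p$-integral, and its residue modulo
$p$ is given by a unique polynomial in $\FF_p[a_2,\dots,a_N]$ of degree at
most $D$.
\end{lemma}

\begin{proof}
We may assume that $Q=\prod_e q_e(w_e)$, with each $q_e$ a power of its
variable. For $q\in\ZZ[w]$ and a $p$th root of unity $z\in\mu_p$, put
$\widehat q(z)=\frac1p\sum_{w=0}^{p-1}q(w)z^w$. Let $v_i$ be the vertex
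carrying the $i$th leg. Condition \eqref{eq:vertex} at $v_1$ follows from
the conditions at the other vertices. We impose each of those by using that
$\frac1p\sum_{z\in\mu_p}z^x$ is $1$ if $p\mid x$ and $0$ otherwise. As
$h^1(\Ga)+\#V-1=\#E$, this gives
\begin{equation}
\label{eq:fourier}
\langle Q\rangle_\Ga=\sum_{\substack{z:V\to\mu_p\\ z_{v_1}=1}}\
\prod_{i=2}^N z_{v_i}^{a_i}\prod_{e:\,u\to v}\widehat{q_e}(z_u/z_v).
\end{equation}

Let $\nu$ be the $p$-adic valuation of $\QQ(\mu_p)$, normalized so that
$\nu(p)=p-1$ and $\nu(1-z)=1$ for $z\in\mu_p\setminus\{1\}$. We claim that
$\nu(\widehat q(z))\geq-\deg q$ whenever $0\leq\deg q<p-1$. For $z=1$ this
holds because $p$ divides $\sum_{w=0}^{p-1}w^k$ for $0\leq k<p-1$. For
$z\neq1$ it follows by induction on the degree: $\widehat q(z)=0$ if $q$ is
constant, and with $\nabla q(w)=q(w)-q(w-1)$ we have
\[
(1-z)\,\widehat q(z)=\widehat{\nabla q}(z)+\frac{q(-1)-q(p-1)}p ,
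\]
where the last term is an integer.

Each summand of \eqref{eq:fourier} therefore has valuation at least $-D$.
Taking a forward difference in $a_i$ multiplies the summand by $z_{v_i}-1$,
so every $j$-fold difference of $\langle Q\rangle_\Ga$ has valuation at
least $j-D$. These differences are rational numbers, so their valuations are
multiples of $p-1$. Hence they are all $p$-integral, and they vanish modulo
$p$ once $j>D$. Newton's interpolation formula now gives the polynomial,
which is unique because $D<p$.
\end{proof}

For large $p$, let $\D$ be the degree-$(g+1)$ part of Pixton's expression
\begin{equation}
\label{eq:pixton}
\sum_\Ga\frac1{\#\Aut\Ga}\Bigg[\Ga,\ \prod_{i=1}^Ne^{\frac12a_i^2\psi_i}
\bigg\langle\prod_{e=(h,h')}
\frac{1-e^{\frac12w_e^2(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}
\bigg\rangle_{\!\Ga}\,\Bigg],
\end{equation}
where $a_1=-(a_2+\dots+a_N)$. By Lemma~\ref{lem:poly}, we may regard $\D$ as
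a formal combination of the symbols $[\Ga,\ga]$ with coefficients in
$\FF_p[a_2,\dots,a_N]$ of degree at most $2g+2$. If $\Ga$ is a tree, there
is only one weighting, and the bracket replaces $w_e^2$ by the square of the
sum of the $a_i$ on one side of $e$.

A linear map $\phi:R^{g+1}(\oM_{g,N})\to\QQ$ is $p$-integral on all basic
classes when $p$ is large, and then $\phi(\D)\in\FF_p[a_2,\dots,a_N]$ is
defined.

\begin{proposition}
\label{prop:relation}
Let $N\geq2$, and fix $\phi$ as above. Then $\phi(\D)=0$ for all
sufficiently large primes $p$.
\end{proposition}

\begin{proof}
In view of its degree, it suffices to show that $\phi(\D)$ vanishes whenever
$a_2,\dots,a_N\in\{1,\dots,2g+3\}$. Apply Theorem~\ref{thm:chiodo} with
$a_1=p-(a_2+\dots+a_N)>0$. The $p$th power of a section of $L$ is a regular
function on $C$ vanishing at $x_1$, so $H^0(C,L)=0$. As $\deg L=-1$, it
follows that $-Rf_*\mathcal L$ is a vector bundle of rank $g$. The
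degree-$(g+1)$ part of the graph sum in Theorem~\ref{thm:chiodo} is thus
zero.

Only the $\beta_k$ with $k\leq g+1$ occur in this part. For large $p$ they
have $p$-integral coefficients, and
\[
\deg\beta_k\leq 2k,\qquad
\beta_1\equiv\tfrac12w^2,\qquad \beta_2\equiv\dots\equiv\beta_{g+1}\equiv0
\pmod p .
\]
So the coefficient of each $[\Ga,\ga]$ has the form $\langle Q\rangle_\Ga$,
where $Q$ has $p$-integral coefficients and degree at most $2g+2$. By the
integrality in Lemma~\ref{lem:poly}, the residue of $\langle Q\rangle_\Ga$
depends only on $Q$ modulo $p$. The coefficients therefore reduce to those
of \eqref{eq:pixton}, and applying $\phi$ gives the claim.
\end{proof}

\section{Main results}
\label{sec:results}

Fix $g,n\geq1$ and a linear map $\ell:R^g(\oM_{g,n})\to\QQ$ that vanishes on
all $\kappa$-free boundary classes. Extend $\ell$ by zero to the other
degrees, and put
\[
F=\ell\Big(\prod_{i=1}^ne^{\frac12a_i^2\psi_i}\Big)
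=\sum_{d_1+\dots+d_n=g}\ell(\psi_1^{d_1}\cdots\psi_n^{d_n})
\prod_{i=1}^n\frac{a_i^{2d_i}}{2^{d_i}d_i!},
\]
a polynomial in $n$ independent variables. By linear duality,
Theorem~\ref{thm:main} says that $F=0$ for every such $\ell$. We write
\[
\chi=2g-2+n,\qquad s=a_1+\dots+a_n,\qquad
\partial_i=\partial/\partial a_i .
\]

\subsection{A relation without \texorpdfstring{$\kappa$}{kappa}-classes}

Let $m=2g+2$ and $N=n+1+m$, and call the last $m$ markings {\it auxiliary}.
Using the forgetful maps
\[
\oM_{g,N}\xrightarrow{\ \Pi\ }\oM_{g,n+1}\xrightarrow{\ \pi\ }\oM_{g,n},
\]
define $\phi:R^{g+1}(\oM_{g,N})\to\QQ$ by
\[\phi(\alpha)=\ell\big(\pi_*\Pi_*(\alpha\,\psi_{n+2}\cdots\psi_N)\big).\]
Let $p$ be large. We set $a_{n+1}=0$, rename the auxiliary weights
$b_1,\dots,b_m$, and read the identity $\phi(\D)=0$ in the ring
\[T=\FF_p[a_2,\dots,a_n,b_1,\dots,b_m]/(b_1^2,\dots,b_m^2).\]
Here $a_1\in T$ is determined by $s=-(b_1+\dots+b_m)$. Writing
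$b^J=\prod_{j\in J}b_j$ for $J\subseteq\{1,\dots,m\}$, we have
\begin{equation}
\label{eq:powers}
(-s)^k=k!\sum_{\#J=k}b^J .
\end{equation}
In particular, the map
$\FF_p[a_1,\dots,a_n]=\FF_p[s,a_2,\dots,a_n]\to T$ is injective on
polynomials of degree at most $m$. The auxiliary markings thus serve to
remove the constraint that $a_1,\dots,a_n$ sum to zero.

Over $T$, the factors $e^{\frac12a_i^2\psi_i}$ with $i>n$ are equal to $1$.
So in every term $[\Ga,\ga]$ of $\D$ that survives, $\ga$ contains no
$\kappa$-class and none of $\psi_{n+1},\dots,\psi_N$. Let $\Ga'$ be the
graph obtained from $\Ga$ by erasing the auxiliary legs. Define an integer
$c(\Ga)$ by putting these legs back one at a time, in any order: each
contributes as a factor the value of $2g(v)-2+n(v)$ at its vertex just
before it is attached.

Among the stable graphs of genus $g$ with $n+1$ legs, let $\Ga_0$ be the one
without edges. For $1\leq i\leq n$, let $\Ga_i$ be the one-edge graph having
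a rational vertex whose legs are $i$ and $n+1$.

\begin{lemma}
\label{lem:graphs}
For $[\Ga,\ga]$ as above, $\phi([\Ga,\ga])$ equals
$c(\Ga)\,\ell(\pi_*[\Ga',\ga])$ if $\Ga'$ is one of $\Ga_0,\dots,\Ga_n$, and
is zero otherwise.
\end{lemma}

\begin{proof}
If $\Ga'$ is unstable, then some rational vertex of $\Ga$ carries $k$
auxiliary legs and has valence at most $k+2$. Its moduli space has dimension
less than $k$, so $[\Ga,\ga]\,\psi_{n+2}\cdots\psi_N=0$. If $\Ga'$ is
stable, the dilaton equation gives
\[\Pi_*\big([\Ga,\ga]\,\psi_{n+2}\cdots\psi_N\big)=c(\Ga)\,[\Ga',\ga].\]

Now forget the leg $n+1$. If its vertex stays stable, the string equation
writes $\pi_*[\Ga',\ga]$ as a sum of basic classes with the same edges and
no $\kappa$-classes, and $\ell$ kills these unless $\Ga'=\Ga_0$. Otherwise
the vertex is rational and trivalent, and it is contracted. Then
$\pi_*[\Ga',\ga]$ is either zero or a basic class with one edge fewer and no
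$\kappa$-classes. This is killed by $\ell$ unless $\Ga'$ has a single edge,
in which case $\Ga'=\Ga_i$ for some $i\geq1$.
\end{proof}

\subsection{Graph contributions}

Adding up the remaining graphs gives the equation for $F$.

\begin{proposition}
\label{prop:equation}
In $\QQ[a_1,\dots,a_n]$, we have
\begin{equation}
\label{eq:main}
\sum_{i=1}^n\sum_{k\geq1}\frac{(-s)^k}{(\chi+k)!}\,
\partial_i^{k-1}(a_iF)=0 .
\end{equation}
\end{proposition}

\begin{proof}
The left side is homogeneous of degree $m$, and only $k\leq m$ contributes.
It is therefore enough to prove that it vanishes in $T$ for all large $p$.
Put
\[
G_i=\ell\bigg(\frac{e^{\frac12a_i^2\psi_i}-1}{\psi_i}
\prod_{j\neq i}e^{\frac12a_j^2\psi_j}\bigg)\in\QQ[a_1,\dots,a_n],
\]
so that $\partial_iG_i=a_iF$.

There is one graph with $\Ga'=\Ga_0$, and it has
$c(\Ga)=(\chi+1)\cdots(\chi+m)$. By the string equation, its contribution to
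$\phi(\D)$ is
\begin{equation}
\label{eq:Gamma0}
\frac{(\chi+m)!}{\chi!}\sum_{i=1}^nG_i .
\end{equation}

For $i\geq1$, the graphs with $\Ga'=\Ga_i$ have no automorphisms, and are
indexed by the set $I\subseteq\{1,\dots,m\}$ of auxiliary legs on the
rational vertex. Write $c_I$ for $c(\Ga)$. The edge has
$w_e^2=(a_i+\sum_{j\in I}b_j)^2$. On $\Ga_i$, the $\psi$-classes at the
rational vertex vanish, and $\pi_*$ turns the $\psi$-class at the other end
of the edge into $\psi_i$. By \eqref{eq:pixton} and Taylor's formula, the
graph contributes
\[
-c_I\,G_i\Big(a_1,\dots,a_i+\sum_{j\in I}b_j,\dots,a_n\Big)
=-c_I\sum_{J\subseteq I}b^J\,\partial_i^{\#J}G_i .
\]
For a fixed set $J$ with $k$ elements,
\[\sum_{I\supseteq J}c_I=k!\,(\chi+k+1)\cdots(\chi+m).\]
Indeed, attaching the legs of $J$ to the rational vertex first gives the
factor $k!$. Each later leg may go to either vertex, and when $t$ auxiliary
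legs are in place, the two possible factors add up to $\chi+t+1$. By
\eqref{eq:powers}, the graphs with $\Ga'=\Ga_i$ together contribute
\begin{equation}
\label{eq:Gammai}
-(\chi+m)!\sum_{k=0}^m\frac{(-s)^k}{(\chi+k)!}\,\partial_i^kG_i .
\end{equation}

When we sum \eqref{eq:Gammai} over $i$, the terms with $k=0$ cancel
\eqref{eq:Gamma0}. Hence $\phi(\D)$ is $-(\chi+m)!$ times the left side of
\eqref{eq:main}, and Proposition~\ref{prop:relation} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put
\[
W=\frac{s^\chi}{\chi!}\,F,\qquad
H_i=\sum_{k\geq1}(-1)^{k-1}\frac{s^{\chi+k}}{(\chi+k)!}\,
\partial_i^{k-1}(a_iF).
\]
Then
\begin{equation}
\label{eq:H}
H_1+\dots+H_n=0,\qquad \partial_iH_i=a_iW .
\end{equation}
The first identity is \eqref{eq:main} multiplied by $-s^\chi$, and the
second holds because the derivative telescopes.

Suppose that $F\neq0$. Call a monomial in $a_1,\dots,a_n$ {\it odd} if all
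$n$ of its exponents are odd, and let $P^{\mathrm{odd}}$ be the sum of the
odd terms of a polynomial $P$. Since $F$ is even in each variable,
\[W^{\mathrm{odd}}=\frac1{\chi!}\,(s^\chi)^{\mathrm{odd}}\,F .\]
This is nonzero, because $g\geq1$ and $s^\chi$ contains the odd monomial
$a_1^{2g-1}a_2\cdots a_n$. Among the odd monomials occurring in $W$, choose
one, $M$, with the largest exponent of $a_1$.

Every variable divides $M$. So, by the second identity in \eqref{eq:H}, the
monomial $a_1^2M$ occurs in $H_i$ if and only if $a_1^2M/a_i^2$ is a
monomial occurring in $W$. This is the case for $i=1$, and by the choice of
$M$ it is not the case for any $i\geq2$. Thus $a_1^2M$ occurs in
$H_1+\dots+H_n$, contradicting the first identity. Hence $F=0$, and the
theorem follows. \qed

\begin{remark}
The argument proves that the TRRs exist without computing their boundary
terms. If these are wanted, the calculation of this section can be run over
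$\QQ$, with the rational form of Proposition~\ref{prop:relation} supplied by
\cite{CJ18, Pi23, Sp24}, keeping the graphs discarded in
Lemma~\ref{lem:graphs}. For $g=n=1$, the coefficient of $a_1^4$ is then a
multiple of the familiar relation
$\frac1{10}\psi_1-\frac1{240}\xi_*[\oM_{0,3}]=0$, where $\xi$ glues two
markings.
\end{remark}

\begin{remark}
The polynomial $W^{\mathrm{odd}}$ links the two earlier proofs, whose
relationship was left open in \cite{CJWZ}. For nonnegative integers
$\alpha_i$ with sum $2g-1$, the coefficient of
$\prod_i a_i^{2\alpha_i+1}/(2\alpha_i+1)!$ in $W$ is the value of $\ell$ on
\[
\sum_{\substack{d_1+\dots+d_n=g\\ d_i\leq\alpha_i}}\ \prod_{i=1}^n
\frac{(2\alpha_i+1)!}{(2\alpha_i+1-2d_i)!}\,
\frac{\psi_i^{d_i}}{2^{d_i}d_i!}.
\]
This class is $(-4)^g$ times the non-boundary part of the $r=\frac12$
relation $\Omega^g_{g,n}(\alpha_1,\dots,\alpha_n)$ of
\cite[Section~2.4]{KLLS18}. We make no claim about the boundary parts.
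\end{remark}

\begin{thebibliography}{KLLS18}

\bibitem[Ch08]{Ch08}
A.~Chiodo.
\newblock Towards an enumerative geometry of the moduli space of twisted
curves and $r$th roots.
\newblock {\em Compos. Math.} 144, 1461--1496, 2008.

\bibitem[CJ18]{CJ18}
E.~Clader and F.~Janda.
\newblock Pixton's double ramification cycle relations.
\newblock {\em Geom. Topol.} 22, 1069--1108, 2018.

\bibitem[CJWZ]{CJWZ}
E.~Clader, F.~Janda, X.~Wang and D.~Zakharov.
\newblock Topological recursion relations from Pixton's formula.
\newblock arXiv:1704.02011.

\bibitem[FP05]{FP05}
C.~Faber and R.~Pandharipande.
\newblock Relative maps and tautological classes.
\newblock {\em J. Eur. Math. Soc.} 7, 13--49, 2005.

\bibitem[Ge98]{Ge98}
E.~Getzler.
\newblock Topological recursion relations in genus 2.
\newblock In {\em Integrable systems and algebraic geometry}, 73--106, 1998.

\bibitem[GP03]{GP03}
T.~Graber and R.~Pandharipande.
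\newblock Constructions of nontautological classes on moduli spaces of
curves.
\newblock {\em Michigan Math. J.} 51, 93--109, 2003.

\bibitem[GV05]{GV05}
T.~Graber and R.~Vakil.
\newblock Relative virtual localization and vanishing of tautological
classes on moduli spaces of curves.
\newblock {\em Duke Math. J.} 130, 1--37, 2005.

\bibitem[I02]{I02}
E.-N.~Ionel.
\newblock Topological recursive relations in $H^{2g}(\mathcal M_{g,n})$.
\newblock {\em Invent. Math.} 148, 627--658, 2002.

\bibitem[JPPZ17]{JPPZ17}
F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine.
\newblock Double ramification cycles on the moduli spaces of curves.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.} 125, 221--266, 2017.

\bibitem[JW26]{JW26}
F.~Janda and X.~Wang.
\newblock Structures in topological recursion relations.
\newblock arXiv:2601.20673.

\bibitem[KL06]{KL06}
T.~Kimura and X.~Liu.
\newblock A genus-3 topological recursion relation.
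\newblock {\em Comm. Math. Phys.} 262, 645--661, 2006.

\bibitem[KLLS18]{KLLS18}
R.~Kramer, F.~Labib, D.~Lewa\'nski and S.~Shadrin.
\newblock The tautological ring of $\mathcal M_{g,n}$ via
Pandharipande--Pixton--Zvonkine $r$-spin relations.
\newblock {\em Algebr. Geom.} 5, 703--727, 2018.

\bibitem[L95]{L95}
E.~Looijenga.
\newblock On the tautological ring of $\mathcal M_g$.
\newblock {\em Invent. Math.} 121, 411--419, 1995.

\bibitem[PPZ19]{PPZ19}
R.~Pandharipande, A.~Pixton and D.~Zvonkine.
\newblock Tautological relations via $r$-spin structures.
\newblock {\em J. Algebraic Geom.} 28, 439--496, 2019.

\bibitem[Pi23]{Pi23}
A.~Pixton.
\newblock DR cycle polynomiality and related results.
\newblock Notes incorporating ideas of D.~Zagier, 2023.
\url{https://public.websites.umich.edu/~pixton/papers/DRpoly.pdf}.

\bibitem[Sp24]{Sp24}
P.~Spelier.
\newblock Polynomiality of the double ramification cycle.
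\newblock arXiv:2401.17421.

\bibitem[Te12]{Te12}
C.~Teleman.
\newblock The structure of 2D semi-simple field theories.
\newblock {\em Invent. Math.} 188, 525--588, 2012.

\end{thebibliography}
\end{document}
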